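# A short computation of the integral Bredon cohomology of surfaces with an involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazel computed the $RO(C_2)$-graded cohomology of closed surfaces with an involution, with constant integral coefficients, as a module over the cohomology of a point. We give a short proof of her theorem. If there is a fixed point, row operations on a single vector split the surface stably into circles and one of five small complexes. If the action is free, the module can be read off from Poincaré duality on the quotient. The proof uses neither equivariant surgery nor the classification of involutions.

## 1. Results

### Notation

Let $G=C_2=\{1,t\}$. Write $S^{p,q}$ for the sphere of the virtual representation of dimension $p$ containing $q$ sign representations. Put $H^{p,q}(-)=H^{p,q}(-;\underline{\mathbb Z})$. Singly graded homology and cohomology are nonequivariant.

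We use the standard description of the commutative ring $\mathbb M=H^{*,*}(\mathrm{pt})$ from [D1, §2 and Appendix B]. Additively it is the sum of three parts:

* the subring $\mathbb Z[x,\rho]/(2\rho)$, where $|x|=(0,2)$ and $|\rho|=(1,1)$;
* groups $\mathbb Z\theta_j$ for $j\ge0$, where $|\theta_j|=(0,-2j-2)$, $x\theta_0=2$, $x\theta_{j+1}=\theta_j$ and $\rho\theta_j=0$;
* one $\mathbb Z/2$ in each bidegree $(p,q)$ with $q+1<p\le0$ and $p-q$ odd.

In particular $x^{-1}\mathbb M=\mathbb Z[x^{\pm1},\rho]/(2\rho)$. The same source gives $H^{*,*}(G)=\mathbb Z[u^{\pm1}]$, where $|u|=(0,1)$ and $x$ acts as $u^2$.

The modules in the answer are those of [H1]. Put $\mathsf F_i=x^{-1}\mathbb M/(\rho^{i+1})$ and
$$\mathbb A_0=\mathsf F_0\oplus\Sigma^{0,1}\mathsf F_0=H^{*,*}(G),\qquad \mathbb A_1=\mathsf F_1\oplus\Sigma^{1,0}\mathsf F_0,\qquad \mathbb A_2=\mathsf F_2\oplus\Sigma^{2,1}\mathsf F_0 .$$
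Let $\mathbb M_2=H^{*,*}(\mathrm{pt};\underline{\mathbb Z/2})$. Let $\mathbb D_4$ be the $\mathbb M$-module with generators $b$ in bidegree $(1,1)$ and $\alpha_i$ in bidegree $(0,-2i)$ for $i\geq0$, and relations
$$x\alpha_{i+1}=\alpha_i,\qquad \rho\alpha_{i+1}=\theta_i b,\qquad \rho\alpha_0=2b. \tag{1}$$

Throughout, $X$ is a closed connected PL surface with a nontrivial locally linear involution, and $\beta=\dim H^1(X;\mathbb Z/2)$. The fixed set consists of $F$ isolated points and $C$ circles, of which $C_-$ are one-sided. Put $Y=X/G$. All isomorphisms in Theorems A and B are isomorphisms of $\mathbb M$-modules.

### Hazel's theorem

**Theorem A** ([H1, Theorems 1.7 and 1.8]). *Suppose $X$ has a fixed point, and put $r=\frac{\beta-F-2C}{2}+1$. Then*
$$\tilde H^{*,*}(X)\cong N\oplus(\Sigma^{1,0}\mathbb M)^{\oplus k}\oplus(\Sigma^{1,1}\mathbb M)^{\oplus l}\oplus(\Sigma^{1,0}\mathbb A_0)^{\oplus m},$$
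*where $N,k,l,m$ are given by the following table.*

| Case | Hypothesis | $N$ | $k$ | $l$ | $m$ |
|---|---|---|---|---|---|
| 1 | orientable, $F>0$ | $\Sigma^{2,2}\mathbb M$ | $0$ | $F-2$ | $r$ |
| 2 | orientable, $C>0$ | $\Sigma^{2,1}\mathbb M$ | $C-1$ | $C-1$ | $r$ |
| 3 | nonorientable, $C=0$ | $\Sigma^{1,1}\mathbb D_4$ | $0$ | $F-2$ | $r-1$ |
| 4 | nonorientable, $F=C_-=0$ | $\Sigma^{1,0}\mathbb D_4$ | $C-1$ | $C-1$ | $r-1$ |
| 5 | nonorientable, $C>0$, $F+C_->0$ | $\Sigma^{2,1}\mathbb M_2$ | $C-1$ | $F+C-2$ | $r$ |

*In case 1 necessarily $C=0$, and in case 2 necessarily $F=C_-=0$.*

For a free action, let $\omega\in H^1(Y;\mathbb Z/2)$ classify the double cover $X\to Y$. The equivariant connected sum $X_0\#_2S$ is obtained by replacing two disjoint conjugate discs of $X_0$ with conjugate copies of a punctured surface $S$.

**Theorem B** ([H1, Theorems 1.1 and 6.5]). *Suppose the action is free, and put $g=\beta/2$.*

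1. *If $X$ is orientable and $g$ is odd, then*
$$H^{*,*}(X)\cong\mathbb A_1\oplus\Sigma^{1,\epsilon}\mathbb A_1\oplus(\Sigma^{1,0}\mathbb A_0)^{\oplus g-1},$$
*where $\epsilon=0$ if $t$ preserves orientation and $\epsilon=1$ otherwise.*
2. *If $X$ is orientable and $g$ is even, then*
$$H^{*,*}(X)\cong\mathbb A_2\oplus(\Sigma^{1,0}\mathbb A_0)^{\oplus g}.$$
3. *If $X$ is nonorientable and $\omega^2=0$, then*
$$H^{*,*}(X)\cong\mathbb A_1\oplus\Sigma^{1,0}\mathsf F_1\oplus\Sigma^{1,1}\mathsf F_1\oplus(\Sigma^{1,0}\mathbb A_0)^{\oplus g-2}.$$
4. *If $X$ is nonorientable and $\omega^2\ne0$, then*
$$H^{*,*}(X)\cong\mathsf F_2\oplus\Sigma^{1,0}\mathsf F_1\oplus(\Sigma^{1,0}\mathbb A_0)^{\oplus g-1}.$$

*If $X=X_0\#_2S$, then $\omega^2=0$ when $X_0$ is a free torus, and $\omega^2\neq0$ when $X_0$ is the antipodal sphere.*

Hazel states cases 3 and 4 in terms of connected sums. The last sentence recovers her formulation.

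### Previous work and what is new

Dos Santos and Lima-Filho [dSLF] treated real algebraic curves. The only proof of the full theorem that I know is Hazel's [H1]. It rests on Dugger's surgery classification of involutions [D2], on her earlier computation with $\underline{\mathbb Z/2}$ coefficients [H2], and on results about top classes of $C_2$-manifolds. It then determines differentials and solves module extension problems for a series of base cases and surgeries.

The proof below needs none of those inputs. Its only input about surfaces beyond Poincaré duality and characteristic classes is the usual polygon presentation of $Y$. In the nonfree case it solves a single extension problem, for one fixed complex. It also proves the following stronger statement, which I have not found in the literature.

Put $Q=G_+\wedge S^1$, and let $\pi\colon S^{1,1}\to Q$ identify the two fixed points. Let $f_+\colon Q\to S^{1,0}$ and $f_-\colon Q\to S^{1,1}$ be the $G$-maps of degree one on the first circle of $Q$. Define
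$$K=\operatorname{cofib}(2\pi\colon S^{1,1}\to Q),\qquad P=\operatorname{cofib}(f_-\pi\colon S^{1,1}\to S^{1,1}).$$
Here and below we work in the genuine $G$-equivariant stable category [May] and omit $\Sigma^\infty$.

**Theorem C.** *If $X$ has a fixed point, there is a stable $G$-equivalence*
$$X\simeq B\vee\bigvee_kS^{1,0}\vee\bigvee_lS^{1,1}\vee\bigvee_mQ.$$
*Here $k,l,m$ are as in Theorem A, and in cases 1–5 the core $B$ is, respectively,*
$$S^{2,2},\qquad S^{2,1},\qquad \Sigma^{0,1}K,\qquad K,\qquad P.$$

Theorem C is an equivariant version of the classical stable splitting of a surface. Similar cell structures on real curves appear in [BHH], and West [W] used them to decompose gauge groups. Splitting by changes of basis is also the method that Dugger, Hazel and May [DHM] use for complexes of $\underline{\mathbb Z/2}$-modules. As in [H1], we detect multiplication by $\rho$ with the forgetful sequence. No result of these papers is assumed.

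## 2. Standard facts

The cofibre sequence $G_+\to S^0\to S^{1,1}$ continues, up to signs, as
$$S^{1,1}\xrightarrow{\ \pi\ }Q\xrightarrow{\ f_+\ }S^{1,0}\longrightarrow S^{2,1}. \tag{2}$$
Smashing it with a $G$-spectrum $E$ gives the forgetful exact sequence of Araki and Murayama [AM]:
$$\tilde H^{p-1,q-1}(E)\xrightarrow{\rho}\tilde H^{p,q}(E)\xrightarrow{\psi}\tilde H^p(E;\mathbb Z)\xrightarrow{\delta}\tilde H^{p,q-1}(E)\xrightarrow{\rho}\tilde H^{p+1,q}(E). \tag{3}$$
The forgetful map $\psi$ is multiplicative. It has $\psi(x)=1$, and hence $\psi(\theta_j)=2$.

We have $H_1(Q)=\mathbb Z[G]$. The groups $H_1(S^{1,0})$ and $H_1(S^{1,1})$ are both $\mathbb Z$, with $t$ acting by $1$ and $-1$ respectively. On $H_1$, the stable transfer and the map $\pi$ act by
$$\operatorname{tr}\colon S^{1,0}\to Q,\quad 1\mapsto1+t;\qquad\qquad \pi\colon S^{1,1}\to Q,\quad 1\mapsto1-t. \tag{4}$$

If $\Gamma$ is a wedge of copies of $S^{1,0}$, $S^{1,1}$ and $Q$, then adjunction and the Hurewicz theorem give
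$$[Q,\Gamma]^G=\pi_1^s(\Gamma)=H_1(\Gamma). \tag{5}$$
Thus a stable $G$-map $Q\to\Gamma$ is a vector with one coordinate for each wedge summand.

## 3. Proof of Theorem C

### Step 1. Lift a polygon

The quotient $Y$ is a compact connected surface. The fixed circles map to its $C$ boundary circles, and the isolated fixed points map to $F$ interior points. Away from this branch set, $X\to Y$ is a double cover. Put $n=F+C\geq1$.

The normal form for a surface with $n$ holes [Mas, Chapter I, §10], with $F$ of the holes shrunk to points, presents $Y$ as a polygon with boundary word
$$W\cdot e_1\gamma_1e_1^{-1}\cdots e_n\gamma_ne_n^{-1}.$$
In this word:

* $W$ is a possibly empty word in loops $a_1,\dots,a_s$ at an unbranched vertex, and each letter occurs exactly twice, with exponents $\pm1$;
* $e_i$ is an arc from that vertex to the $i$th component of the branch set;
* $\gamma_i$ runs once around that component if it is a circle, and is constant if it is a point.

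The map from the polygon to $Y$ lifts to $X$. Indeed, the part of the polygon over the unbranched set is convex, so it lifts. The lift extends continuously because branch points have unique preimages. Hence $X$ is a $G$-graph with one free orbit of 2-cells attached.

Call a fixed component *odd* if it is a point or a one-sided circle. These are exactly the components whose invariant tubular neighbourhood has connected boundary. Therefore the lift of $e_i\gamma_ie_i^{-1}$ returns along the other lift of $e_i$ if component $i$ is odd, and along the same lift otherwise.

The lift of $W$ is closed, since each letter occurs twice. The lift of the whole boundary is also closed. So the number $F+C_-$ of odd components is even.

### Step 2. Read off the attaching vector

The two lifts of $e_1$ form a $G$-contractible arc. Collapsing it does not change the $G$-homotopy type of $X$. The resulting 1-skeleton $\Gamma$ is assembled, by one-point unions at fixed points, from:

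* $C$ copies of $S^{1,0}$, the fixed circles;
* $n-1$ copies of $S^{1,1}$, formed by the lifts of $e_2,\dots,e_n$;
* $s$ copies of $Q$, formed by the lifts of $a_1,\dots,a_s$.

Stably, $\Gamma$ is the wedge of these pieces. The choice of fixed base point in a piece $U$ is immaterial, because its suspension spectrum is the fibre of $U_+\to S^0$.

Counting cells gives $2-\beta=n-\bigl(C+2(n-1)+2s\bigr)+2$. Hence $s=r$.

So $X$ is the cofibre of a map $w\colon Q\to\Gamma$, which by (5) is determined by the homology class of the lifted boundary word. By Step 1, with suitable orientations, its coordinates are:

* $1$ on each $S^{1,0}$;
* $1$ or $0$ on each $S^{1,1}$, according as the corresponding component is odd or not;
* an element of the form $\pm t^c\pm t^d$ on each $Q$, with one term for each occurrence of $a_j$ in $W$.

If there is an odd component, there are at least two, so there is one with $i\ge2$.

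### Step 3. Row reduce

Let $\varphi\colon U\to V$ be a stable map between two distinct wedge summands of $\Gamma$. Then $1+\varphi$ is an automorphism of $\Gamma$, with inverse $1-\varphi$. Composing $w$ with it does not change the cofibre, and adds $\varphi_*(w_U)$ to the coordinate $w_V$.

Using $\varphi=-\mathrm{id}$, clear all but one of the nonzero $S^{1,0}$-coordinates. Do the same for the $S^{1,1}$-coordinates. A coordinate $1$ remains on some $S^{1,0}$ exactly when $C>0$, and on some $S^{1,1}$ exactly when $F+C_->0$. At least one of these two pivots is present, since $n\ge1$.

By (4), the first pivot lets us change any $Q$-coordinate by multiples of $1+t$. The second lets us change it by multiples of $1-t$. Either way we can replace $t$ by a sign, so that every $Q$-coordinate becomes $0$ or $\pm2$.

If both pivots are present, we can clear every $Q$-coordinate, because $2=(1+t)+(1-t)$. If only one is present, we use $\pm\mathrm{id}_Q$ to leave at most one nonzero $Q$-coordinate, which we may take to be $2$.

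Summands on which $w$ is now zero split off the cofibre. What remains is the cofibre $B$ of one of the following maps:

| Fixed set | Remaining map | $B$ |
|---|---|---|
| $C=0$ | $f_-\colon Q\to S^{1,1}$ | $S^{2,2}$ |
| $F=C_-=0$ | $f_+\colon Q\to S^{1,0}$ | $S^{2,1}$ |
| $C=0$ | $(f_-,2)\colon Q\to S^{1,1}\vee Q$ | $\Sigma^{0,1}K$ |
| $F=C_-=0$ | $(f_+,2)\colon Q\to S^{1,0}\vee Q$ | $K$ |
| $C>0$, $F+C_->0$ | $(f_+,f_-)\colon Q\to S^{1,0}\vee S^{1,1}$ | $P$ |

We check the last column. Row 2 is (2). Also by (2), the fibre of $f_+$ is $\pi$, so the cofibre of $(f_+,\varphi)$ is the cofibre of $\varphi\pi$ for any map $\varphi$ out of $Q$. This gives rows 4 and 5. Finally, the equivalence $\Sigma^{0,1}Q\simeq Q$ identifies $\Sigma^{0,1}f_+$ with $\pm f_-$, by (5). So rows 1 and 3 are obtained from rows 2 and 4 by applying $\Sigma^{0,1}$.

Nonequivariantly, $2\pi$ has degrees $(2,-2)$ and $f_-\pi$ has degree $2$. Thus
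$$H^2(K;\mathbb Z)=H^2(P;\mathbb Z)=\mathbb Z/2. \tag{6}$$
Since $H^2(X;\mathbb Z)=H^2(B;\mathbb Z)$, the surface $X$ is orientable exactly in rows 1 and 2. The five rows are therefore the five cases of Theorem A.

We began with $C$, $F+C-1$ and $r$ summands of the three kinds. Subtracting those used in $B$ gives the stated $k,l,m$. $\square$

## 4. Proof of Theorem A

We have $\tilde H^{*,*}(S^{p,q})=\Sigma^{p,q}\mathbb M$ and $\tilde H^{*,*}(Q)=\Sigma^{1,0}\mathbb A_0$. By Theorem C, it remains to treat $P$ and $K$.

**Lemma 1.** $\tilde H^{*,*}(P)\cong\Sigma^{2,1}\mathbb M_2$.

*Proof.* Write $H=H\underline{\mathbb Z}$. The function spectrum of maps from $P$ to $H$ is the fibre of the $H$-module self-map $(f_-\pi)^*$ of $\Sigma^{-1,-1}H$. Such self-maps are classified by $\mathbb M^{0,0}=\mathbb Z$, that is, by their underlying degree. This map is therefore multiplication by $2$, and its fibre is the $H$-module $\Sigma^{-2,-1}H\underline{\mathbb Z/2}$. $\square$

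**Lemma 2.** $\tilde H^{*,*}(K)\cong\Sigma^{1,0}\mathbb D_4$.

*Proof.* Up to a shift and a sign, $\pi^*$ is the map $\delta\colon\mathbb Zu^q\to\mathbb M^{0,q-1}$ of (3) for $E=S^0$. Its image is the kernel of $\rho$.

If $q$ is even, the target is killed by $2$, so $2\delta=0$. If $q$ is odd, the target is $\mathbb Zx^j$ or $\mathbb Z\theta_j$. Then $\delta$ is injective, with image generated by $2x^j$ or $\theta_j$ respectively.

Hence $2\delta$ has kernel $\mathbb Z[u^{\pm2}]=\mathsf F_0$. Its image $J$ is spanned by the elements $2\theta_j$ and $4x^j=x^{j+1}\cdot2\theta_0$, so $J$ is the ideal generated by the $2\theta_j$. The cofibre sequence defining $K$ now gives
$$0\to\Sigma^{2,1}\mathbb M/J\to\tilde H^{*,*}(K)\to\Sigma^{1,0}\mathsf F_0\to0. \tag{7}$$

Let $b$ be the generator of the left term. That term vanishes in bidegrees $(1,-2i)$, because $\mathbb M^{-1,q}=0$ for odd $q$. So $x^{-i}\in\mathsf F_0$ has a unique lift $\alpha_i$. This lift generates $\tilde H^{1,-2i}(K)$, and $x\alpha_{i+1}=\alpha_i$ by uniqueness.

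By (7), $\tilde H^{2,-2i-1}(K)$ has order two and is generated by $\theta_ib$. By (6), $\psi(\theta_ib)=2\psi(b)=0$. So (3) shows that $\theta_ib$ is a multiple of $\rho$, which forces $\rho\alpha_{i+1}=\theta_ib$. Multiplying the case $i=0$ by $x$ gives $\rho\alpha_0=2b$.

All relations (1) hold, so we obtain a map $\Sigma^{1,0}\mathbb D_4\to\tilde H^{*,*}(K)$. In $\mathbb D_4$ we have $2\theta_ib=2\rho\alpha_{i+1}=0$, so $Jb=0$. Therefore the submodule $\mathbb Mb$ maps isomorphically onto the left term of (7). By (1), the quotient $\mathbb D_4/\mathbb Mb$ is $x^{-1}\mathbb M/(\rho)$, which maps isomorphically onto the right term. The map is thus an isomorphism. $\square$

This proves Theorem A.

## 5. Proof of Theorem B

Let the action be free, and abbreviate $H^{p,q}(X)$ to $H^{p,q}$. Let $L$ be the local system of integers on $Y$ twisted by $\omega$. Since $X$ is connected, $\omega\neq0$.

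Every cell of $X$ is free, and $t$ acts on $H^{*,q}(G)=\mathbb Zu^q$ by $(-1)^q$. Cellular cochains therefore give the standard identification
$$H^{p,q}=H^p(Y;L^{\otimes q}),$$
and $x$ acts invertibly. So $H^{*,*}$ is a module over $\mathbb Z[x^{\pm1},\rho]/(2\rho)$. We use $x$ to read weights modulo $2$. It suffices to find the groups and the action of $\rho$.

### The groups

We have $H^{0,0}=\mathbb Z$ and $H^{0,1}=0$. By universal coefficients, the torsion of $H^{1,q}$ is that of $H_0(Y;L^{\otimes q})$. This is $0$ for $q=0$ and $\mathbb Z/2$ for $q=1$.

Put $w_1=w_1(Y)$. By Poincaré duality, $H^{2,q}$ is $\mathbb Z$ if $q\omega=w_1$, and is $\mathbb Z/2$ otherwise. The rank of $H^{1,q}$ then follows from $\chi(Y)=1-g$. There are three possibilities:

| | $H^{1,0}$ | $H^{1,1}$ | $H^{2,0}$ | $H^{2,1}$ |
|---|---|---|---|---|
| $w_1=0$ ($t$ preserves an orientation) | $\mathbb Z^{g+1}$ | $\mathbb Z^{g-1}\oplus\mathbb Z/2$ | $\mathbb Z$ | $\mathbb Z/2$ |
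| $w_1=\omega$ ($t$ reverses an orientation) | $\mathbb Z^{g}$ | $\mathbb Z^{g}\oplus\mathbb Z/2$ | $\mathbb Z/2$ | $\mathbb Z$ |
| $w_1\ne0,\omega$ ($X$ nonorientable) | $\mathbb Z^{g}$ | $\mathbb Z^{g-1}\oplus\mathbb Z/2$ | $\mathbb Z/2$ | $\mathbb Z/2$ |

### The image of $\rho$ is the torsion subgroup

The image is torsion because $2\rho=0$. By (3), the converse holds if $\psi$ kills torsion. This is clear whenever $H^p(X;\mathbb Z)$ is torsion-free.

In the only other case, $p=2$ and $X$ is nonorientable. Then $\delta\colon H^2(X;\mathbb Z)\to H^{2,q-1}$ is onto, since $H^{3,q}=0$. Both groups have order two, so $\delta$ is injective and $\psi=0$.

In particular, $\rho=\rho\cdot1$ generates the torsion of $H^{1,1}$. As the Euler class of the sign representation, it reduces mod $2$ to $\omega$. Reduction mod $2$ is injective on the torsion of $H^{2,0}$. Hence $\rho^2\ne0$ if and only if $\omega^2\ne0$.

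### Choosing generators

Put $V_0=H^{1,0}$, and let $V_1$ be a free complement to the torsion in $H^{1,1}$. For each $q\in\{0,1\}$, one of the following holds.

* $H^{2,q+1}=\mathbb Z$. Then $\rho V_q=0$.
* $q=1$ and $\rho^2\ne0$. Then $\rho^2$ generates $H^{2,0}=\mathbb Z/2$. Replace each basis vector $v$ of $V_1$ having $\rho v\ne0$ by $v+\rho$. For the new complement, $\rho V_1=0$.
* Otherwise, $\rho\colon V_q\to H^{2,q+1}=\mathbb Z/2$ is onto. Then $V_q$ has a basis in which exactly one vector is not killed by $\rho$.

Take as generators the unit $1$, these bases of $V_0$ and $V_1$, and a generator of the group $H^{2,q}=\mathbb Z$ if there is one. They form a basis modulo torsion, and their nonzero multiples by $\rho$ and $\rho^2$ give each $\mathbb Z/2$ in the table exactly once.

So $H^{*,*}$ is the direct sum of the cyclic $x^{-1}\mathbb M$-modules they generate. A generator $y$ contributes a shift of $\mathsf F_i$, where $i$ is the largest integer with $\rho^iy\neq0$. The result is:

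| Case | Copies of $\Sigma^{1,0}\mathsf F_0$ | Copies of $\Sigma^{1,1}\mathsf F_0$ | Other summands |
|---|---|---|---|
| $w_1=0$ | $g$ | $g-1$ | $\mathsf F_1\oplus\Sigma^{1,0}\mathsf F_1\oplus\Sigma^{2,0}\mathsf F_0$ |
| $w_1=\omega$, $\omega^2=0$ | $g$ | $g-1$ | $\mathsf F_1\oplus\Sigma^{1,1}\mathsf F_1\oplus\Sigma^{2,1}\mathsf F_0$ |
| $w_1=\omega$, $\omega^2\neq0$ | $g$ | $g$ | $\mathsf F_2\oplus\Sigma^{2,1}\mathsf F_0$ |
| $X$ nonorientable, $\omega^2=0$ | $g-1$ | $g-2$ | $\mathsf F_1\oplus\Sigma^{1,0}\mathsf F_1\oplus\Sigma^{1,1}\mathsf F_1$ |
| $X$ nonorientable, $\omega^2\ne0$ | $g-1$ | $g-1$ | $\mathsf F_2\oplus\Sigma^{1,0}\mathsf F_1$ |

Group the summands using the definitions of $\mathbb A_0,\mathbb A_1,\mathbb A_2$. The first two rows become formula 1 of Theorem B, with $\epsilon=0$ and $\epsilon=1$. The remaining rows become formulas 2, 3 and 4.

### Matching the hypotheses

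On any closed surface, $w_1^2[Y]\equiv\chi(Y)\pmod2$. Here $\chi(Y)=1-g$, so $g$ is odd in the first two rows and even in the third. In the first row $\rho^2=0$, because $H^{2,0}=\mathbb Z$. Thus, for orientable $X$, we have $\omega^2\ne0$ exactly when $g$ is even. In particular, $\omega^2$ is nonzero for the antipodal sphere and zero for a free torus.

Finally, let $X=X_0\#_2S$. Collapsing the two copies of the punctured surface $S$ gives a map of double covers $X\to X_0$. The induced map $(X_0/G)\#S\to X_0/G$ has degree one mod $2$ and pulls $\omega$ back to $\omega$. So $\omega^2$ vanishes for $X$ exactly when it vanishes for $X_0$. This proves the last sentence of Theorem B. $\square$
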